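\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
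\newcommand{\calX}{\mathcal{X}}
\newcommand{\Xin}{\calX_{\mathrm{in}}}
\newcommand{\Xout}{\calX_{\mathrm{out}}}
\newcommand{\Sin}{\bSigma_{\mathrm{in},*}}
\newcommand{\kin}{\kappa_{\mathrm{in},*}}
\newcommand{\ds}{\delta_{\mathrm{S}}}
\newcommand{\stail}{\bar{\sigma}_{\mathrm{tail}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Recovery Guarantee for the\\ Subspace-Constrained Tyler's Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lerman and Zhang showed that the subspace-constrained Tyler's estimator (STE), suitably initialized, recovers a subspace from a mixture of inliers and outliers at a linear rate, even if the dimension-scaled signal-to-noise ratio is less than one. We give a short, self-contained proof of their theorem, including its explicit error bound. We describe each iterate by three inequalities in the Loewner order and show that an STE step reproduces them, with constants that obey a scalar recursion. The proof needs a weaker initialization condition than the original one. It also shows that the convergence factor previously known asymptotically is valid at every iteration, up to an absolute constant in front.
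\end{abstract}

\section{Introduction}

In robust subspace recovery (RSR), some of the data points lie on an unknown $d$-dimensional subspace $L_*\subset\R^D$, the others are outliers, and the task is to find $L_*$~\cite{overview}. Yu, Zhang and Lerman~\cite{YZL} proposed the subspace-constrained Tyler's estimator (STE) for this task and applied it to structure from motion. An STE step reweights the data as in Tyler's M-estimator (TME)~\cite{Tyler}, and then lowers the last $D-d$ eigenvalues of the reweighted matrix to a common level. The main theorem of Lerman and Zhang~\cite{LZ} gives an explicit set of initializations from which STE converges linearly to $L_*$. The purpose of this note is to prove that theorem by a much shorter argument.

\subsection{Previous Relevant Results}

For $n_1$ inliers and $n_0$ outliers, the relevant parameter is the dimension-scaled signal-to-noise ratio
\[
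\ds:=\frac{N_1}{N_0},\qquad\text{where}\quad N_1:=\frac{n_1}{d},\quad N_0:=\frac{n_0}{D-d}.
\]
Hardt and Moitra~\cite{HM} proved that RSR is Small Set Expansion hard in the worst case when $\ds<1$. TME recovers $L_*$ when $\ds>1$ under general position assumptions~\cite{Zhang}, and more generally when $\ds\geq1$ and $L_*$ is the only proper subspace with the largest number of points per dimension~\cite{LZphase}.

The guarantee for STE covers all $\ds>\gamma$, where $\gamma\in(0,1)$ is the shrinkage parameter of the algorithm. A version of it was announced in~\cite{YZL}, and the only proof we know is that of~\cite[Section~4.1]{LZ}. That proof splits each iterate into blocks along $L_*$ and $L_*^\perp$. It bounds each block of the next iterate, and from these bounds it estimates a Schur complement and the smallest eigenvalue. The resulting error terms are then absorbed in a two-part induction. Statement numbers from~\cite{LZ} refer to its revised version, in which the constants are those recalled in Section~\ref{sec:theory}.

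\subsection{Contributions}

Our proof replaces the block estimates by one observation. The inlier part of the reweighted matrix and the rank-$d$ truncation of the whole reweighted matrix are close in norm. Hence each of them, as a quadratic form, is small to second order on the kernel of the other. Used in one direction, this shows that the next iterate is small on $L_*^\perp$. Used in the other direction, it shows that the next iterate dominates the inlier part, up to a scalar factor close to one (Lemma~\ref{lem:spectral}). No Schur complement of a later iterate has to be estimated, and the smallest eigenvalue of such an iterate is read off from the algorithm. What remains is a scalar recursion.

We obtain the full conclusion of~\cite[Theorem~3.1]{LZ} from a weaker hypothesis (Theorem~\ref{thm:main}), together with a nonasymptotic bound with factor $\gamma/\ds$ (Corollary~\ref{cor:rate}).

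Several ingredients are not ours. The splitting into inlier and outlier sums, the two ratios that are tracked, and the bounds on the reweighted sums come from~\cite{LZ}; see in particular Lemma~4.2 there. A second-order bound in the first of the two directions above appears in their Lemma~4.9(b). The comparison with the inlier TME is a monotonicity argument going back to Tyler~\cite{Tyler}. Our angle estimate is a case of the Davis--Kahan theorems~\cite{DK}, in the semidefinite form found in~\cite[Theorem~1.1]{Seelmann} and~\cite[Lemma~4.5]{LZ}. Everything we need from these sources is proved below.

\subsection{Inlier--Outlier Model and Notation}

Let $1\leq d<D$. The dataset $\calX$ is a finite multiset of nonzero vectors in $\R^D$. It consists of $n_1>0$ inliers, $\Xin=\calX\cap L_*$, and $n_0>0$ outliers, $\Xout=\calX\setminus L_*$. The columns of $\bU$ and $\bV$ are orthonormal bases of $L_*$ and $L_*^\perp$, and $\bP=\bU\bU^\top$ and $\bQ=\bV\bV^\top$ are the corresponding projectors. If $\bE$ is the orthogonal projector onto another $d$-dimensional subspace, the largest principal angle $\theta\in[0,\pi/2]$ between that subspace and $L_*$ is given by $\sin\theta=\|(\bI-\bE)\bP\|$. All matrix norms are spectral norms.

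We write $\sigma_1(\bX)\geq\sigma_2(\bX)\geq\cdots$ for the eigenvalues of a symmetric matrix, and $\stail(\bX)$ for the mean of $\sigma_{d+1}(\bX),\dots,\sigma_D(\bX)$. The notation $\bX\preceq\bY$ means that $\bY-\bX$ is positive semidefinite (p.s.d.). We use two textbook facts~\cite[Chapter~III]{Bhatia}. By Weyl's monotonicity principle, $\bX\preceq\bY$ implies $\sigma_i(\bX)\leq\sigma_i(\bY)$ for all $i$. By Ky Fan's principle, $(D-d)\,\stail(\bX)\leq\tr(\bQ\bX\bQ)$.

\subsection{Structure of the Paper}

Section~\ref{sec:ste} recalls the algorithm, Section~\ref{sec:theory} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:conclusion} concludes.

\section{Brief Review of the STE Algorithm}
\label{sec:ste}

Fix $0<\gamma<1$. Given a positive definite $\bSigma\in\R^{D\times D}$, an STE step first forms
\begin{equation}\label{eq:Z}
\bZ=\sum_{\bx\in\calX}w(\bx)\,\bx\bx^\top,\qquad w(\bx)=\frac{1}{\bx^\top\bSigma^{-1}\bx}.
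\end{equation}
Let $\bE$ be the orthogonal projector onto the span of $d$ leading eigenvectors of $\bZ$, with ties broken arbitrarily, and let $\bF=\bI-\bE$. The step returns
\begin{equation}\label{eq:T}
T(\bSigma)=\bZ\bE+\tau\bF,\qquad \tau=\gamma\,\stail(\bZ).
\end{equation}
If $\tau>0$, then $\sigma_d(\bZ)\geq\stail(\bZ)>\tau$. In that case $T(\bSigma)\succeq\tau\bI$, and the leading $d$-dimensional eigenspace of $T(\bSigma)$ is $\im(\bE)$.

Starting from a positive definite $\bSigma^{(0)}$, STE sets $\bSigma^{(k)}=T(\bSigma^{(k-1)})$. We denote the leading $d$-dimensional eigenspace of $\bSigma^{(k)}$ by $L^{(k)}$, and its largest principal angle with $L_*$ by $\theta_k$. Since $T$ is positively homogeneous, rescaling an iterate, for example to unit trace, has no effect on the subspaces.

\section{Review and Discussion of the Recovery Guarantee}
\label{sec:theory}

\subsection{The Quantities in the Theorem}

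All the quantities in this subsection are those of~\cite{LZ}.

\textbf{The initialization ratios $\bm{\kappa_1}$ and $\bm{\kappa_2}$:} Let $\bSigma_{11}=\bU^\top\bSigma^{(0)}\bU$, $\bSigma_{12}=\bSigma_{21}^\top=\bU^\top\bSigma^{(0)}\bV$ and $\bSigma_{22}=\bV^\top\bSigma^{(0)}\bV$. With $\bG=\bSigma_{11}-\bSigma_{12}\bSigma_{22}^{-1}\bSigma_{21}$, set
\[
\kappa_1=\frac{\sigma_d(\bG)}{\|\bSigma_{22}\|}>0,\qquad
\kappa_2=\frac{\|\bSigma_{22}\|}{\sigma_D(\bSigma^{(0)})}\geq1.
\]

\textbf{The inlier condition number $\bm{\kin}$:} An inlier TME is a positive definite $\Sin\in\R^{d\times d}$ such that
\begin{equation}\label{eq:TME}
\sum_{\bx\in\Xin}\frac{\bz\bz^\top}{\bz^\top\Sin^{-1}\bz}=N_1\Sin,\qquad\text{where }\bz=\bU^\top\bx.
\end{equation}
We fix one and put $\kin=\sigma_1(\Sin)/\sigma_d(\Sin)$.

\textbf{The alignment statistics $\bm{\calA}$ and $\bm{\calR}$:} Set
\[
\bM=\sum_{\bx\in\Xout}\frac{\bx\bx^\top}{\|\bQ\bx\|^2},\qquad
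\bW=\sum_{\bx\in\calX}\frac{\bx\bx^\top}{\|\bx\|^2},\qquad
\calA=\frac{\|\bM\|}{N_0},\qquad
\calR=\frac{\|\bM\|}{\stail(\bW)}.
\]
The inlier part of $\bW$ has rank at most $d$ and the outlier part is $\preceq\|\bM\|\bI$. Hence $\sigma_{d+1}(\bW)\leq\|\bM\|$, and so $\calR\geq1$.

\subsection{The Main Condition}

Suppose that $\ds>\gamma$. The initialization condition of Lerman and Zhang is
\begin{equation}\label{eq:LZ}
\kappa_1\geq\frac{30\ds-2\gamma}{\ds-\gamma}\cdot\frac{\kin\calA}{\ds}
\left(\frac{\calA}{\ds-\gamma}+\frac{\kappa_2\calR}{\gamma}(1+\kin)\right).
\end{equation}
We only need
\begin{equation}\label{eq:new}
\kappa_1\geq\frac{3(\ds+\gamma)}{\ds-\gamma}\cdot\frac{\kin\calA}{\ds}\cdot\frac{\kappa_2\calR}{\gamma}.
\end{equation}
Since $30\ds-2\gamma\geq14(\ds+\gamma)$, the right-hand side of~\eqref{eq:LZ} is at least $14(1+\kin)/3>9$ times that of~\eqref{eq:new}. Thus \eqref{eq:LZ} implies~\eqref{eq:new}.

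\subsection{The Guarantee for the Noiseless Case}

Let $C_0=2\ds/(\ds+\gamma)$, so that $1<C_0<2$. With~\eqref{eq:LZ} as its hypothesis, the next statement is~\cite[Theorem~3.1]{LZ}.

\begin{theorem}\label{thm:main}
Let $0<\gamma<\min\{1,\ds\}$ and let $\bSigma^{(0)}$ be positive definite. Suppose that an inlier TME exists and that $\calA$ and $\calR$ are finite. If \eqref{eq:new} holds, and in particular if \eqref{eq:LZ} holds, then for all $k\geq1$ we have $\theta_k<\pi/4$ and
\begin{equation}\label{eq:rate}
\sin\theta_k\leq\sin2\theta_k\leq\frac{\calA\,\kin}{\ds\,\kappa_1}\,C_0^{-(k-1)}.
\end{equation}
In particular, $L^{(k)}$ converges $R$-linearly to $L_*$.
\end{theorem}

Lerman and Zhang also showed that $\limsup_k(\sin\theta_k)^{1/k}\leq\gamma/\ds$ \cite[Corollary~3.3]{LZ}. Our recursion gives a stronger form of this bound.

\begin{corollary}[Convergence factor]\label{cor:rate}
Under the assumptions of Theorem~\ref{thm:main}, for all $k\geq1$,
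\[
\sin2\theta_k\leq\frac{4\,\calA\,\kin}{\ds\,\kappa_1}\Big(\frac{\gamma}{\ds}\Big)^{k-1}.
\]
\end{corollary}

\section{Proofs of the Main Results}
\label{sec:proofs}

After one definition (Section~\ref{sec:def}) and one matrix lemma (Section~\ref{sec:aux}), we reduce both results to a statement about a single STE step (Section~\ref{sec:reduction}). Section~\ref{sec:onestep} proves that statement.

\subsection{Notation and Definitions}
\label{sec:def}

Equation~\eqref{eq:TME} is homogeneous, so we may assume that $\|\Sin\|=1$. The matrix $\bS:=\bU\Sin\bU^\top$ then satisfies $\bP/\kin\preceq\bS\preceq\bP$.

\begin{definition}
Let $p>0$ and $r\geq1$. A symmetric matrix is \emph{$(p,r)$-adapted} if some positive multiple $\bSigma$ of it satisfies
\begin{equation}\label{eq:adapted}
\bSigma\succeq p\,\bS,\qquad \bSigma\succeq\bI/r,\qquad \bQ\bSigma\bQ\preceq\bQ.
\end{equation}
\end{definition}

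The initialization is $(\kappa_1,\kappa_2)$-adapted. Indeed, scale it so that $\|\bSigma_{22}\|=1$. This gives the last two inequalities in~\eqref{eq:adapted}. For the first, complete the square: if $\by=\bU\by_1+\bV\by_2$, then
\[
\by^\top\bSigma^{(0)}\by=\by_1^\top\bG\by_1+\big\|\bSigma_{22}^{1/2}(\by_2+\bSigma_{22}^{-1}\bSigma_{21}\by_1)\big\|^2
\geq\kappa_1\|\by_1\|^2\geq\kappa_1\,\by^\top\bS\by.
\]

\subsection{An Auxiliary Lemma}
\label{sec:aux}

The lemma describes what happens when the tail of the spectrum is flattened. It does not involve the data.

\begin{lemma}\label{lem:spectral}
Let $a,b,\tau>0$ and $q\geq b^2/(a\tau)$. Let $\bZ=\bA+\bB$, where $\bA=\bP\bA\bP\succeq a\bP$ and $\bm0\preceq\bB\preceq b\bI$. Let $\bE$ be the orthogonal projector onto the span of $d$ leading eigenvectors of $\bZ$, let $\bF=\bI-\bE$, and put $\bSigma'=\bZ\bE+\tau\bF$. Then:
\begin{enumerate}[(a)]
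\item $\bQ\bSigma'\bQ\preceq(1+q)\,\tau\bQ$;
\item $\bA\preceq(1+q)\,\bSigma'$;
\item the largest principal angle $\theta$ between $\im(\bE)$ and $L_*$ satisfies $\max\{\sin\theta,\sin2\theta\}\leq b/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bH=\bZ\bE$. From $\bA\preceq\bZ\preceq\bA+b\bI$ we get $\sigma_d(\bZ)\geq a$ and $\sigma_{d+1}(\bZ)\leq b$. The first bound shows that $\bH$, like $\bA$, is p.s.d.\ with all nonzero eigenvalues at least $a$. The second shows that $\bA-\bH=\bZ\bF-\bB$ is a difference of two matrices lying between $\bm0$ and $b\bI$, so $\|\bA-\bH\|\leq b$. Hence, if $\bA\bv=\bm0$,
\[
\bv^\top\bH\bv\leq\frac{\|\bH\bv\|^2}{a}=\frac{\|(\bH-\bA)\bv\|^2}{a}\leq\frac{b^2}{a}\|\bv\|^2,
\]
and the same holds with $\bA$ and $\bH$ interchanged. Since $\bA\bQ=\bH\bF=\bm0$, this means that
\begin{equation}\label{eq:key}
\bQ\bH\bQ\preceq\frac{b^2}{a}\,\bQ\qquad\text{and}\qquad\bF\bA\bF\preceq\frac{b^2}{a}\,\bF.
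\end{equation}

(a) By the first inequality in~\eqref{eq:key}, $\bQ\bSigma'\bQ=\bQ\bH\bQ+\tau\bQ\bF\bQ\preceq q\tau\bQ+\tau\bQ$.

(b) We have $\bE\bA\bE\preceq\bE\bZ\bE=\bH$, and $\bF\bA\bF\preceq q\tau\bF$ by~\eqref{eq:key}. The triangle and Cauchy--Schwarz inequalities give, for every $\by$,
\[
\|\bA^{1/2}\by\|\leq\|\bA^{1/2}\bE\by\|+\|\bA^{1/2}\bF\by\|
\leq\sqrt{\by^\top\bH\by}+\sqrt{q}\,\sqrt{\tau\,\by^\top\bF\by}
\leq\sqrt{1+q}\,\sqrt{\by^\top\bSigma'\by}.
\]

(c) Write $s=\sin\theta=\|\bF\bP\|$ and $c=\cos\theta$. By~\eqref{eq:key}, $as^2=a\|\bF\bP\bF\|\leq\|\bF\bA\bF\|\leq b^2/a$, so $s\leq b/a$. For the double angle we follow~\cite[Lemma~4.5]{LZ}. Choose a unit vector $\be\in L_*$ with $\bP\bF\be=s^2\be$, that is, a leading eigenvector of $\bP\bF\bP$. Then $\bP\bE\be=c^2\be$, $\|\bF\be\|=s$ and $\|\bE\be\|=c$. Using $\bA=\bP\bA\bP$, then $\bF\bZ\bE=\bF\bE=\bm0$, and finally $\|\tfrac b2\bI-\bB\|\leq\tfrac b2$, we obtain
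\[
a\,s^2c^2\leq s^2c^2\,\be^\top\bA\be=(\bF\be)^\top\bA\,(\bE\be)=(\bF\be)^\top\big(\tfrac b2\bI-\bB\big)(\bE\be)\leq\tfrac b2\,sc.
\]
Therefore $\sin2\theta=2sc\leq b/a$.
\end{proof}

\subsection{Reduction of the Theorem}
\label{sec:reduction}

The following description of one step requires no smallness assumption.

\begin{proposition}\label{prop:step}
Let $\bSigma$ be $(p,r)$-adapted, and put
\[
\varepsilon=\frac{\kin\calA}{\ds\,p},\qquad q=\varepsilon\,\frac{r\,\calR}{\gamma}.
\]
Then $T(\bSigma)$ is $\Big(\dfrac{\ds\,p}{\gamma(1+q)^2},\,1+q\Big)$-adapted, and the largest principal angle $\theta$ between its leading $d$-dimensional eigenspace and $L_*$ satisfies $\max\{\sin\theta,\sin2\theta\}\leq\varepsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $(p_0,r_0)=(\kappa_1,\kappa_2)$. Let $\varepsilon_k$ and $q_k$ be the values of $\varepsilon$ and $q$ for $(p,r)=(p_k,r_k)$, and set
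\begin{equation}\label{eq:recursion}
p_{k+1}=\frac{\ds\,p_k}{\gamma(1+q_k)^2},\qquad r_{k+1}=1+q_k.
\end{equation}
By Proposition~\ref{prop:step}, each $\bSigma^{(k)}$ is $(p_k,r_k)$-adapted, hence positive definite, and
\begin{equation}\label{eq:angle}
\max\{\sin\theta_{k+1},\sin2\theta_{k+1}\}\leq\varepsilon_k .
\end{equation}

Condition~\eqref{eq:new} says exactly that $3q_0\leq C_0-1$. Whenever $3q_k\leq C_0-1$, Bernoulli's inequality gives $(1+q_k)^{-3}\geq1-3q_k\geq2-C_0=C_0\gamma/\ds$, and so
\[
p_{k+1}\ \geq\ \frac{p_{k+1}}{r_{k+1}}=\frac{\ds\,p_k}{\gamma(1+q_k)^3}\ \geq\ C_0\,p_k\ \geq\ C_0\,\frac{p_k}{r_k}.
\]
Now $\varepsilon_k$ and $q_k$ are fixed multiples of $1/p_k$ and $r_k/p_k$, respectively. Thus $\varepsilon_{k+1}\leq\varepsilon_k/C_0$ and $q_{k+1}\leq q_k/C_0$. In particular $3q_{k+1}\leq C_0-1$, and by induction
\begin{equation}\label{eq:decay}
\varepsilon_k\leq\varepsilon_0\,C_0^{-k},\qquad q_k\leq q_0\,C_0^{-k}\qquad(k\geq0).
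\end{equation}
Together with~\eqref{eq:angle}, this is the last inequality in~\eqref{eq:rate}. Finally, $\kappa_2\calR/\gamma\geq1$ gives $\varepsilon_0\leq q_0<1/3$. Hence $\sin\theta_k<1/3$ for all $k\geq1$, so $\theta_k<\pi/4$ and $\sin\theta_k\leq\sin2\theta_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By~\eqref{eq:decay}, $\sum_jq_j\leq q_0C_0/(C_0-1)\leq C_0/3<2/3$. Hence \eqref{eq:recursion} gives
\[
\varepsilon_k=\varepsilon_0\Big(\frac{\gamma}{\ds}\Big)^k\prod_{j<k}(1+q_j)^2\leq e^{4/3}\,\varepsilon_0\Big(\frac{\gamma}{\ds}\Big)^k .
\]
Since $e^{4/3}<4$, the claim follows from~\eqref{eq:angle}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
\label{sec:onestep}

By homogeneity we may assume that $\bSigma$ itself satisfies~\eqref{eq:adapted}. Write the matrix in~\eqref{eq:Z} as $\bZ=\bA+\bB$, where $\bA$ is the sum over the inliers and $\bB$ is the sum over the outliers. By the Cauchy--Schwarz inequality, the weights are
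\begin{equation}\label{eq:weight}
w(\bx)=\min\{\by^\top\bSigma\by:\ \bx^\top\by=1\}.
\end{equation}
Each inequality in~\eqref{eq:adapted} therefore gives one bound on the weights.

\textbf{The inliers:} Let $\bx=\bU\bz$. If $\bx^\top\by=1$, then $\bz^\top(\bU^\top\by)=1$. So $\bSigma\succeq p\bS$ and the analogue of~\eqref{eq:weight} for $\Sin$ give $w(\bx)\geq p/(\bz^\top\Sin^{-1}\bz)$. Summing and using~\eqref{eq:TME},
\begin{equation}\label{eq:in}
\bA=\bP\bA\bP\succeq pN_1\bS\succeq a\bP,\qquad a:=pN_1/\kin.
\end{equation}

\textbf{The outliers:} Take $\by=\bQ\bx/\|\bQ\bx\|^2$ in~\eqref{eq:weight}. Since $\bQ\bSigma\bQ\preceq\bQ$, we get $w(\bx)\leq1/\|\bQ\bx\|^2$. Hence $\bm0\preceq\bB\preceq\bM\preceq b\bI$ with $b:=N_0\calA$. Moreover, $\tr(\bQ\bZ\bQ)=\tr(\bQ\bB\bQ)\leq n_0$, so Ky Fan's principle gives
\begin{equation}\label{eq:out}
\tau=\gamma\,\stail(\bZ)\leq\gamma N_0.
\end{equation}

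\textbf{All points:} From $\bSigma\succeq\bI/r$ we get $w(\bx)\geq1/(r\|\bx\|^2)$. Hence $\bZ\succeq\bW/r$, and
\[
\tau\geq\frac{\gamma\,\stail(\bW)}{r}=\frac{\gamma\,b}{r\,\calR}>0.
\]

\textbf{Conclusion of the proof:} We have $b/a=\varepsilon$ and $b^2/(a\tau)\leq\varepsilon r\calR/\gamma=q$. Thus Lemma~\ref{lem:spectral} applies with $\bSigma'=T(\bSigma)$, and its part~(c) is the angle bound. Let $\widehat{\bSigma}=T(\bSigma)/((1+q)\tau)$. Part~(a) gives $\bQ\widehat{\bSigma}\bQ\preceq\bQ$, and $T(\bSigma)\succeq\tau\bI$ gives $\widehat{\bSigma}\succeq\bI/(1+q)$. Part~(b), \eqref{eq:in} and~\eqref{eq:out} give
\[
\widehat{\bSigma}\succeq\frac{\bA}{(1+q)^2\,\tau}\succeq\frac{pN_1}{(1+q)^2\,\gamma N_0}\,\bS=\frac{\ds\,p}{\gamma(1+q)^2}\,\bS.
\]
These are the three inequalities in~\eqref{eq:adapted} with the asserted constants. \qed

\section{Conclusion}
\label{sec:conclusion}

The noiseless guarantee for STE comes from two effects. Reweighting and shrinkage multiply the strength of the inliers, relative to $L_*^\perp$, by at least $\ds/\gamma$. The tilt of the leading eigenspace costs at most a factor $(1+q)^2$, and $q$ decays geometrically once the initialization satisfies~\eqref{eq:new}.

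We have not revisited the results of~\cite{LZ} on noisy inliers or on the generalized haystack model, and we do not claim that \eqref{eq:new} is optimal. In particular, we do not know whether the factor $\kappa_2\calR$, which enters only through the lower bound on $\tau$, can be removed.

\end{document}
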